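# A complete vacuum spacetime whose wave operator is not essentially self-adjoint

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a smooth Ricci-flat Lorentzian metric on $\mathbb R^4$ that is globally hyperbolic and geodesically complete, but whose d'Alembertian is not essentially self-adjoint. This answers a question of Kamiński. We also show that on closed Lorentzian manifolds neither of geodesic completeness and essential self-adjointness implies the other. This disproves both directions of a conjecture of Colin de Verdière and Le Bihan.

## 1. Introduction

Consider $\Box=-\nabla^\mu\nabla_\mu$ on $C_c^\infty(M)\subset L^2(M,\mathrm{vol}_g)$. Throughout, *complete* means that all timelike, null and spacelike geodesics are complete.

On a complete Riemannian manifold the Laplacian is essentially self-adjoint [St]. In Lorentzian signature, essential self-adjointness is what makes $e^{is\Box}$ and the resolvents used to define Feynman propagators unambiguous. It is known, under suitable hypotheses, for static spacetimes [DS], asymptotically Minkowski spacetimes [V, NT1], asymptotically static spacetimes [NT2] and radiative spacetimes [JMS].

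Kamiński [K] found a complete, globally hyperbolic pp-wave on which $\Box$ is not essentially self-adjoint. His metric violates the energy conditions. He asked whether Einstein's equations with an energy condition, or a coupling to the scalar curvature, would change the result. His ansatz cannot work in vacuum: strongly causal vacuum pp-waves are plane waves, by a theorem of Cairo [C], and non-flat vacuum plane waves are not globally hyperbolic.

Our main result is that even the vacuum equations do not restore self-adjointness.

**Theorem A.** *There is a smooth, Ricci-flat, globally hyperbolic, complete Lorentzian metric on $\mathbb R^4$ for which both deficiency indices of $\Box$ are infinite.*

This metric satisfies every standard energy condition. Since its scalar curvature $R$ vanishes, the conclusion also holds for $\Box+m^2+\xi R$, for every mass and coupling.

Colin de Verdière and Le Bihan [CL, Conjecture 1.1] conjectured that a symmetric second-order operator on a *closed* manifold is essentially self-adjoint if and only if the Hamiltonian flow of its symbol is complete. For $\Box$ this is the geodesic flow. They proved the conjecture for generic and for conformally flat Lorentzian 2-tori, and on the circle when the leading coefficient has zeros of finite order. Taira [T] treated real principal type operators on the circle.

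**Theorem B.** *In every dimension $n\ge4$ there is a closed manifold with real-analytic Lorentzian metrics $g_1,g_2$ such that:*

1. *$g_1$ is complete, and $\Box_{g_1}$ is not essentially self-adjoint;*
2. *$g_2$ is timelike, null and spacelike incomplete, and $\Box_{g_2}$ is essentially self-adjoint.*

The metric of Theorem A is not asymptotically flat. No field equations are imposed in Theorem B.

**Idea of Theorem A.** Cylindrical gravitational waves can trap both particles and scalar waves near the axis. If the trap contracts, trapped particles reach $t=\infty$ in finite affine time, and trapped waves are square integrable over spacetime. Particles of high energy, however, accumulate affine time faster. We construct pulses that give high energy to *every* classical orbit in a prescribed compact set, while returning the quantum ground state almost to itself. Such a pulse is a strong kick followed by weak resonant forcing. The forcing undoes the kick for the wave, and KAM circles prevent it from doing so for the particles. Infinitely many pulses restore completeness without destroying the square-integrable wave.

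We borrow the high-frequency approximation of null dust [B, HL], Alinhac's ghost weight [Al], and ideas from bilinear quantum control [CMSB, BCS, PS]. The versions needed are proved below. We quote three classical results.

* **Twist theorem** [M]. A smooth exact symplectic map of an annulus, sufficiently $C^\infty$-close to an integrable map with nonzero twist, has an invariant circle going around the annulus.
* **Adiabatic theorem** [Ar, §52]. Consider a smooth Hamiltonian $H(r,p,\varepsilon t)+O(\varepsilon^2)$ with one degree of freedom, whose frozen orbits are regular closed curves. The action changes by $O(\varepsilon)$ in time $O(1/\varepsilon)$, uniformly on compact sets.
* **Weyl's alternative** [RS, §X.1]. Let $V,V_1$ be real and continuous, with $V_1$ bounded near $+\infty$. If all solutions of $y''=Vy$ are $L^2$ near $+\infty$, then $-y''+(V+V_1)y=iy$ has a nonzero solution in $L^2(\mathbb R)$.

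## 2. Einstein–Rosen waves and null dust

Use cylindrical coordinates $(t,r,\theta,z)$. Put $u=t-r$, $v=t+r$ and $\nabla=(\partial_t,\partial_r)$. A *profile* is a pair $(f,b)$ of smooth real functions on $\mathbb R$ with $b\ge0$. It determines

$$
\psi=\psi_f=\frac1\pi\int_0^\pi f(t+r\cos\phi)\,d\phi,\qquad \gamma_f=\int_0^r r'|\nabla\psi_f(t,r')|^2dr',
$$

$$
\gamma=\gamma_f+\frac12\int_u^v b(s)^2ds,\qquad \sigma=\gamma-\psi .
$$

Their values at $(t,r)$ depend only on the profile on $[u,v]$. We have $\psi_{tt}=\psi_{rr}+\psi_r/r$. Hence $\partial_t\gamma_f=2r\psi_t\psi_r$, and

$$
\gamma_r\pm\gamma_t=r(\psi_r\pm\psi_t)^2+b(t\pm r)^2. \tag{1}
$$

In particular, $\gamma\ge0$, and $\gamma$ is monotone under inclusion of the intervals $[u,v]$.

When $b=0$, these are the vacuum equations for the Einstein–Rosen metric [ER]

$$
g=e^{2\sigma}(-dt^2+dr^2)+r^2e^{-2\psi}d\theta^2+e^{2\psi}dz^2. \tag{2}
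$$

It is smooth on $\mathbb R^4$, because $\psi$ and $\gamma$ are smooth and even in $r$, and $\gamma(t,0)=0$. It is also globally hyperbolic. Indeed, $|dr/dt|\le1$ on a causal curve. So on bounded $t$-intervals $r$ is bounded, and hence so is the Cartesian speed. Thus the slices $t=\mathrm{const}$ are Cauchy surfaces.

The function $b$ represents null dust. It is auxiliary and will vanish in the final profile.

**Lemma 1.**

(a) *If $|f'(s)|\le2/(1+|s|)$, then $\sqrt r\,|\nabla\psi_f|\le C$.*

(b) *Suppose $f$ is supported in an interval $I$ with $|I|\ge1$, and $|f|+|f'|\le\varepsilon$. Then $r|\nabla\psi_f|^2\le a(u)+a(v)$ for a continuous function $a$ with $0\le a\le C\varepsilon^2$ and $\|a\|_1\le C\varepsilon^2|I|$.*

*Proof.* Each component of $\nabla\psi_f$ has the form $\int_u^v f'K\,ds$. With $d=\min(s-u,v-s)$, the kernels satisfy
$$|K|\le r^{-1/2}d^{-1/2},\qquad |K'|\le Cr^{-1/2}d^{-3/2}.$$
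Part (a) follows because $\int(1+|s|)^{-1}|s-s_0|^{-1/2}ds$ is bounded uniformly in $s_0$. For (b), integrate by parts where $d\ge1$:
$$
\sqrt r\,|\nabla\psi_f|\le C\sup_{d\le1}(|f|+|f'|)+C\int_{d\ge1}|f|\,d^{-3/2}ds .
$$
We can therefore take $a(s)=C\varepsilon^2\min\{1,|I|^2\operatorname{dist}(s,I)^{-3}\}$. ∎

**Lemma 2 (replacing dust by waves).** *Let $(f,b)$ be a profile with $b^2=\beta^2+\tilde b^2$, where $\beta,\tilde b\ge0$ are smooth and $\beta$ has compact support. Put*
$$h_N(s)=\sqrt{\pi/N}\,\beta(s)\cos Ns,$$
*and let $\psi_N,\gamma_N$ belong to $(f+h_N,\tilde b)$. As $N\to\infty$:*

(a) *$\sqrt r\,|\nabla\psi_{h_N}|\le C(\beta(u)+\beta(v))+o(1)$ uniformly, with $C$ absolute.*

(b) *On compact subsets of $\{r>0\}$, the differences $\nabla\psi_N-\nabla\psi$ and $\nabla\gamma_N-\nabla\gamma$ are, up to $o(1)$, finite sums of fixed smooth functions times $e^{inNu}$ or $e^{inNv}$, with $n=\pm1,\pm2$.*

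(c) *On compact subsets of $\{r\ge0\}$, $\psi_N\to\psi$ and $\gamma_N\to\gamma$ uniformly, and $\nabla\gamma_N$ stays bounded.*

*Proof.* For $f=e^{i\omega s}$ we have $\psi_f=e^{i\omega t}J_0(\omega r)$. The function
$$j(y)=\sqrt{\pi y}\,e^{-iy}(J_0+iJ_1)(y)$$
is continuous on $[0,\infty]$, and $|j(\infty)|^2=2$. Fourier inversion for $\beta$ and dominated convergence give, uniformly in $(t,r)$,
$$
\sqrt r(\partial_t+\partial_r)\psi_{h_N}=\beta(v)\operatorname{Re}\big(ie^{iNv}j(Nr)\big)+o(1).
$$
The same formula holds for $\partial_t-\partial_r$, with $u,\bar j$ in place of $v,j$. This proves (a).

Away from the axis, the non-oscillating parts of the two squares are $\beta(v)^2$ and $\beta(u)^2$. So (1) gives (b). By (a) and (1), $\nabla\gamma_N$ is locally bounded. Integrating (b) in $r$ then gives (c). ∎

## 3. Incomplete geodesics stay near the axis

A geodesic of (2), with affine parameter $\lambda$, has constants of motion $k=p_z$, $m=p_\theta$, and the squared norm $\kappa$ of its velocity. Put $W=k^2e^{-2\psi}+m^2e^{2\psi}/r^2$. Then

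$$
\begin{gathered}
e^{2\sigma}(\dot t^2-\dot r^2)=W-\kappa,\\
\ddot t+\sigma_t(\dot t^2+\dot r^2)+2\sigma_r\dot t\dot r=\tfrac12e^{-2\sigma}W_t,\\
\ddot r+\sigma_r(\dot t^2+\dot r^2)+2\sigma_t\dot t\dot r=-\tfrac12e^{-2\sigma}W_r .
\end{gathered}\tag{3}
$$

If $m=0$, the geodesic lies in a plane through the axis, and we allow $r$ to change sign. Where $W>\kappa$ and $\dot t>0$, the motion parametrized by $t$ is Hamiltonian, with

$$
H=\sqrt{p^2+\mathcal M^2},\qquad \mathcal M^2=e^{2\gamma}\Big(\frac{m^2}{r^2}+k^2e^{-4\psi}-\kappa e^{-2\psi}\Big),\qquad \frac{d\lambda}{dt}=\frac{e^{2\sigma}}H. \tag{4}
$$

**Proposition 3.** *Let $b=0$, let $f$ be even, and put $\rho=2+|t|+|r|$. Suppose that for some $c_0,C>0$,*
$$
c_0\log\rho-C\le\psi\le\tfrac34\log\rho+C,\qquad \gamma\ge\tfrac r3-1,\qquad \sqrt r\,|\nabla\psi|\le C\log\rho. \tag{5}
$$
*Consider a geodesic on $[0,\lambda_*)$, with $\lambda_*<\infty$, that cannot be extended. Then $m\ne0$. After reflecting $t$ if necessary, $\dot t>0$ near $\lambda_*$, $t\to\infty$, and $r=O(\log t)$.*

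*Proof.* **Step 1: $\rho$ is unbounded.** The quantity $E=e^{2\sigma}\dot t$ satisfies $\dot E=\sigma_t(W-\kappa)+W_t/2$. Also $|W_t|\le2|\psi_t|W$ and $W\le\kappa+e^{-2\sigma}E^2$.

If $\rho$ were bounded, we would get $|d\log|E|/dt|\le C$ on each interval where $|E|\ge1$. Since $t$ is monotone on such an interval, $E$ would be bounded. The whole velocity would then be bounded, and the geodesic would extend.

**Step 2: the far region.** Let $\mathcal F=\{|r|\ge9\log\rho\}$. Within distance one of $\mathcal F$, (1) and (5) give
$$
e^{-2\sigma}(|\kappa|+W+|\nabla W|)\le C\rho^{-2},\qquad |\nabla\sigma|\le C\log^2\rho .
$$
Take $r>0$. By (1), $\sigma_r\pm\sigma_t\ge-1/(4r)$. So (3) gives $\ddot r\le\dot r^2/(2r)+C$ in $\mathcal F$, and the second derivative of $\sqrt r$ is bounded above there. With Step 1, this shows that *the geodesic cannot eventually remain in $\mathcal F$*.

Suppose that $\dot t=0$ or $|\dot r|\le|\dot t|/2$ at a point of $\mathcal F$. Then $|\dot t|+|\dot r|\le C/\rho$ there. While the speed stays below twice this bound, the accelerations are $O(\rho^{-2}\log^2\rho)$. So the geodesic continues for an affine time bounded below independently of the point. Consequently, near $\lambda_*$,
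$$
\dot t\ne0\quad\text{and}\quad|\dot r|>|\dot t|/2\qquad\text{in }\mathcal F. \tag{6}
$$

**Step 3: the case $m=0$, $\kappa>0$ is impossible.** Outside a large square in the $(t,r)$-plane we have $W<\kappa$, so $|\dot r|>|\dot t|$. On each excursion outside the square, $r$ is monotone and $|t|\le|r|+C$. By Step 1, $|r|$ eventually increases to infinity. The geodesic then remains in $\mathcal F$, a contradiction.

**Step 4: confinement.** In the remaining cases, $\dot t\ne0$ near $\lambda_*$. This is clear if $\kappa\le0$. If $m\ne0$, a point outside $\mathcal F$ with $\dot t=0$ satisfies $m^2e^{2\psi}\le81\kappa\log^2\rho$. At such points both $\rho$ and the velocity are bounded, so they cannot occur arbitrarily close to $\lambda_*$.

Assume $\dot t>0$. If $t$ were bounded, Step 1 and (6) would force $|r|$ to increase to infinity inside $\mathcal F$. Hence $t\to\infty$. By (6), at late points of $\mathcal F$ the derivatives of $|r|-9\log\rho$ and of $|r|$ have the same nonzero sign. If this sign were ever positive, the geodesic would stay in $\mathcal F$. So it eventually leaves $\mathcal F$ for good, and $|r|=O(\log t)$.

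**Step 5: the case $m=0$, $\kappa\le0$ is impossible.** If $k=\kappa=0$, then $dr/dt$ is constantly $\pm1$, contrary to Step 4. Otherwise write $dr/dt=\tanh y$. By (4) and (5),
$$
\Big|\frac{dy}{dt}\Big|=|(\partial_r+\tanh y\,\partial_t)\log\mathcal M|\le C(1+|r|^{-1/2})\log^2t,\qquad \frac{d\lambda}{dt}\ge\frac{t^{-3/4}}{C\cosh y}.
$$
While $|y|\ge1$, $r$ moves monotonically with speed at least $\tanh1$. This has two consequences in $[T,2T]$. Every interval of length $C\log T$ contains an instant with $|y|\le1$. And passing from $|y|=1$ to $|y|=2$ takes time at least $1/(C\log^4T)$. The affine time spent in $[T,2T]$ is therefore at least $T^{1/4}/(C\log^5T)$. This contradicts $\lambda_*<\infty$. ∎

## 4. A pulse that separates classical and quantum motion

### 4.1. Classical and quantum scattering

A *pulse* is a profile with $f$ and $b-1$ compactly supported, $|f|\le1$ and $b\ge1$. For the trivial pulse, $\gamma=r$. By (1) and Lemma 1, each pulse has a bounded, continuous, integrable *majorant* $a\ge0$ such that
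$$
|\gamma_t|\le\gamma_r-1\le a(u)+a(v).
$$
It follows that $0\le\gamma-r\le\|a\|_1$.

The *orbits* of a pulse are those of $H=(p^2+e^{2\gamma}/r^2)^{1/2}$ on $\{r>0\}$. In this section dots denote $t$-derivatives. Along an orbit $0<\dot u,\dot v<2$, and
$$
|\dot H|/H=|\gamma_t|\,\dot u\dot v\le2a(u)\dot u+2a(v)\dot v. \tag{7}
$$
So $H$ changes by a factor of at most $e^{4\|a\|_1}$. Since $H\ge e^r/r$, the orbit stays in a compact set determined by $\|a\|_1$ and a bound for $H$ at one time. Thus $H$ equals a constant $E_-$ at early times and a constant $E_+$ at late times.

For any profile, define
$$
P=\partial_t^2-\partial_r^2+V,\qquad V=\frac{e^{2\gamma}-1/4}{r^2}.
$$
Let $V_0$ correspond to $\gamma=r$, and let $A$ be the Friedrichs extension of $-\partial_r^2+V_0$ on $(0,\infty)$. It has compact resolvent, simple eigenvalues $0<\omega_1^2<\omega_2^2<\cdots$, and real normalized eigenfunctions $\varphi_n$. Each $\varphi_n$ behaves like $r^{3/2}$ at $0$, decays faster than every exponential, and has no zeros for large $r$.

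Let $X=D(A^{1/2})\times L^2$ be the space of Cauchy data with the energy norm. Let $U_0(t)$ be the free evolution, which is isometric. Let $X_N$ be the span of the first $N$ modes. All our evolution operators are real, and we extend them complex-linearly. The charge
$$Q(w,w')=\operatorname{Im}\int\bar ww'\,dr$$
is the symplectic product of the real and imaginary parts of the data. The ground state
$$w_0=\omega_1^{-1/2}e^{i\omega_1t}\varphi_1$$
has charge $1$. Write $x_0$ for its data at $t=0$.

For a pulse, the forms $\int(|w_r|^2+V|w|^2)$ have a common domain and are $C^1$ in $t$. So $Pw=0$ has a symplectic propagator $U(t,t')$ on $X$, with the usual energy identities and finite propagation speed.

**Lemma 4.**

(a) *$\|U(t,t')\|\le e^{C\|a\|_1}$.*

(b) *The scattering operator*
$$\mathcal U=\lim_{t_\pm\to\pm\infty}U_0(-t_+)U(t_+,t_-)U_0(t_-)$$
*exists as a strong limit and is symplectic.*

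(c) *Let pulse 1 be followed by pulse 2, translated by $T$. Along a sequence $T\to\infty$, the scattering operator of the combined pulse tends strongly to $\mathcal U_2\mathcal U_1$.*

*Proof.* (a) Put $q=3\int_{-\infty}^ua+3\int_{-\infty}^va$. Then $q_t\ge|q_r|$ and $|V_t|\le q_tV$. Hence
$$\int e^{\mp q}(|w_t|^2+|w_r|^2+V|w|^2)\,dr$$
is nonincreasing for the upper sign and nondecreasing for the lower sign. Also $V_0\le V\le e^{C\|a\|_1}V_0$.

(b) We have $V=V_0$ for $r<|t|-C$. Duhamel's formula, the decay of the $\varphi_n$, and (a) show that $U(0,t)U_0(t)$ has strong limits $\mathcal W_\pm$ as $t\to\pm\infty$. It remains to show that $\Omega(t)=U_0(-t)U(t,0)$ converges strongly as $t\to+\infty$.

Given $x$, take a weak limit $y$ of $\Omega(t_n)x$, where $t_n\to\infty$. Put $x'=x-\mathcal W_+y$. Then $\Omega(t_n)x'\rightharpoonup0$. The symplectic form is compact on $X$, because $A$ has compact resolvent, and $\Omega(t_n)$ preserves it. So $x'$ has zero symplectic product with every vector. Thus $x=\mathcal W_+y$, and $\Omega(t)x\to y$.

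(c) The combined pulses have majorants bounded in $L^1$. Split time at $-L,L,T-L,T+L$. On the two intervals of length $2L$, the propagators converge strongly to those of the individual pulses as $T\to\infty$. This follows from (a) and finite propagation speed.

On the other three intervals, the Duhamel estimate in (b) shows that $U_0(-t)U(t,t')U_0(t')$ tends strongly to the identity as $L\to\infty$, uniformly in $T>2L$. Finally, since the spectrum is discrete, we can choose $T\to\infty$ with $U_0(T)\to I$ strongly. ∎

The goal of this section is the following.

**Proposition 5.** *For every $E>e$ and $\delta>0$ there is a pulse with $\|\mathcal Ux_0-x_0\|<\delta$ such that every orbit with $E_-\le E$ has $E_+>E$.*

### 4.2. The kick

**Lemma 6.** *For every $E>e$ there is a pulse for which $E_-\le E$ implies $E_+>E$.*

*Proof.* Take $f=0$. To begin, let $b^2$ increase from $1$ on $(-\infty,0]$ to a large constant $\Lambda$ on $[1/\Lambda,\infty)$. Hamilton's equations give
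$$
\frac d{dt}\log(H-p)=\Big(b(v)^2-\frac1r\Big)\dot v. \tag{8}
$$
Also $|\dot H|/H\le\Lambda\dot u$, by the identity in (7). So the orbits with $E_-\le E$ enter the static region $u\ge1/\Lambda$ by a bounded time and with bounded $H$. These bounds may depend on $\Lambda$.

Suppose one such orbit enters with $H\le\Lambda(E+1)$. At that point $\gamma=\Lambda r$, so
$$
\Lambda v=1+2\Lambda r\le C_E,\qquad H-p\ge\frac{e^{2\Lambda r}}{2r^2H}\ge\frac\Lambda{E+1}.
$$
But $H-p\le2E$ at $v=0$, so (8) gives $H-p\le2Ee^{C_E}$ at entry. This is a contradiction for large $\Lambda$. Fix such a $\Lambda$.

Now return $b^2$ from $\Lambda$ to $1$ as a smooth function of $\varepsilon s$, on $1\le\varepsilon s\le2$. For bounded $r$ after the kick, $\gamma=b(t)^2r+O(\varepsilon^2)$. By scaling, the action of the frozen Hamiltonian is a fixed increasing function of $H/b(t)^2$. The adiabatic theorem gives $E_+>E$ for small $\varepsilon$. ∎

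### 4.3. Weak periodic forcing

For $e<E_1<E_2$, say that a pulse has *type* $(E_1,E_2)$ if $E_+\le E_1$ implies $E_-\le E_2$. Let $\mathcal G(E_1,E_2)$ be the strong closure of the set of scattering operators of such pulses.

By (7), orbits of bounded energy meet widely separated pulses one at a time. Lemma 4(c) and separate strong continuity of multiplication therefore give
$$
\mathcal G(E_1,E_2)\,\mathcal G(E_2,E_3)\subset\mathcal G(E_1,E_3). \tag{9}
$$
Hence $\mathcal G=\bigcap\mathcal G(E_1,E_2)$ is a strongly closed semigroup. We will show that it contains the symplectic group of every $X_N$.

Let $F=\sum c_\alpha e^{i\alpha t}$ be a real periodic trigonometric polynomial. Then
$$
\gamma_F=\sum_{\alpha,\alpha'}\bar c_\alpha c_{\alpha'}e^{i(\alpha'-\alpha)t}K_{\alpha,\alpha'}(r),
$$
where
$$
K_{\alpha,\alpha'}(r)=\alpha\alpha'\int_0^r y\,[J_0(\alpha y)J_0(\alpha'y)+J_1(\alpha y)J_1(\alpha'y)]\,dy .
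$$

For $s>0$, consider the pulse with $b=1$ and $f=\varepsilon F\vartheta_\varepsilon$. Here $\vartheta_\varepsilon$ equals $1$ on $[0,s/\varepsilon^2]$, is supported within distance one of that interval, and has uniformly bounded derivatives. By Lemmas 1 and 4, the propagator and the scattering operator $\mathcal U_{s,\varepsilon}$ have norm at most $e^{C_F(s+\varepsilon^2)}$.

Define
$$B(t)(w,w')=(0,-2\gamma_Fe^{2r}r^{-2}w).$$
This is the vector field of the Hamiltonian $\int\gamma_Fe^{2r}r^{-2}w^2dr$. On $\bigcup X_N$, let $\bar B$ be the time mean of $U_0(-t)B(t)U_0(t)$. Since $\gamma_F$ has finitely many frequencies and $\omega_n\to\infty$, $\bar B$ maps each $X_N$ into some $X_{N'}$.

**Lemma 7.**

(a) *Given $e<E_1<E_2$, this pulse has type $(E_1,E_2)$ for all small $\varepsilon$.*

(b) *For every $C^1$ curve $y:[0,s]\to X_N$,*
$$
\limsup_{\varepsilon\to0}\|\mathcal U_{s,\varepsilon}y(0)-y(s)\|\le e^{C_Fs}\int_0^s\|y'-\bar By\| .
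$$

*Proof.* (a) The levels $E>e$ of $H_0=(p^2+e^{2r}/r^2)^{1/2}$ are closed curves. Their period is analytic in $E$. It tends to infinity, because $|\dot r|<1$ and the radial extent is unbounded. So there is an annulus with nonzero twist strictly between the levels $E_1$ and $E_2$.

For small $\varepsilon$, apply the twist theorem to the periodic system with $\gamma=r+\varepsilon^2\gamma_F$. It gives an invariant torus in extended phase space separating the two levels.

An orbit of the pulse with $E_+\le E_1$ stays in a compact set independent of $\varepsilon$. It therefore follows the periodic system for $C\le t\le s/\varepsilon^2-C$. Outside this interval, $H_0$ changes by $O(\varepsilon^2)$. The orbit cannot cross the torus, so $E_-\le E_2$.

(b) Given $\delta>0$, choose $N'\ge N$ so that $\bar BX_N\subset X_{N'}$ and $\|(1-\Pi)B(t)|_{X_N}\|\le\delta$ for all $t$. Here $\Pi$ is the projection onto $X_{N'}$. The operator
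$$
R(t)=\int_0^t\big(U_0(-t')\Pi B(t')U_0(t')-\bar B\big)dt':X_N\to X_{N'}
$$
is bounded in $t$, since the integrand is a trigonometric polynomial of mean zero.

As an approximate solution, take $U_0(t)(1+\varepsilon^2R(t))y(\varepsilon^2t)$ on $[0,s/\varepsilon^2]$, continued freely on both sides. The difference
$$
V-V_0-2\varepsilon^2\gamma_Fe^{2r}r^{-2}\mathbf 1_{[0,s/\varepsilon^2]}(t)
$$
is the sum of two terms. One is $O(\varepsilon^4e^{3r})$ and supported in this time interval. The other is $O(\varepsilon^2e^{2r})$ and supported where $r\ge\operatorname{dist}(t,\{0,s/\varepsilon^2\})-1$. By eigenfunction decay, the residual has $L^1(\mathbb R;X)$ norm at most
$$\int_0^s\|y'-\bar By\|+s\delta\sup\|y\|+O(\varepsilon^2).$$
Apply Duhamel's formula, then let $\varepsilon\to0$ and $\delta\to0$. ∎

Write real free solutions as $\sum\operatorname{Re}(z_ne^{i\omega_nt})\varphi_n$. The rotations $z_n\mapsto e^{i\theta_n}z_n$ form a strongly compact group $\mathbb T$ of isometries. Put $\Phi_{ln}=e^{2r}r^{-2}\varphi_l\varphi_n$.

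**Lemma 8.** $\mathbb T\subset\mathcal G$.

*Proof.* Take $F=\cos\alpha t$, with $\alpha>0$ and $2\alpha\notin\{|\omega_l\pm\omega_n|\}$. Then $\bar B$ rotates $z_n$ with angular velocity $(2\omega_n)^{-1}\int K_{\alpha,\alpha}\Phi_{nn}$. Lemma 7 and the uniform norm bound give $e^{s\bar B}\in\mathcal G$.

The set $\mathcal G\cap\mathbb T$ is a closed subsemigroup of a compact group, hence a subgroup. If it is proper, a nontrivial character annihilates it. There is then a nontrivial finite combination $\Phi=\sum q_n\Phi_{nn}/\omega_n$ with $\int K_{\alpha,\alpha}\Phi=0$ for all our $\alpha$, and by continuity for all real $\alpha$.

Now $K_{\alpha,\alpha}(r)=G(\alpha r)$, where $G$ is even and $(yG')'=2yJ_0^2$. All Taylor coefficients of $G$ of positive even degree are nonzero. Hence $\int r^{2j}\Phi=0$ for every $j\ge1$. The even extension of $r^2\Phi$ has an entire Fourier transform with zero Taylor series, so $\Phi=0$.

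It remains to show that the $\varphi_n^2$ are linearly independent. Up to a constant, the eigenfunction with eigenvalue $\omega^2$ is $r^{3/2}\sum d_jr^j$, where $d_0=1$, $d_{-1}=0$, and
$$
j(j+2)d_j=\sum_{i=1}^j\frac{2^i}{i!}d_{j-i}-\omega^2d_{j-2}.
$$
As a polynomial in $\omega^2$, $d_{2j+1}$ has degree at most $j$. The polynomial $d_{2j}$ has degree exactly $j$, with leading coefficient of sign $(-1)^j$. So the coefficient of $r^{3+2j}$ in the square has degree exactly $j$. Independence follows from the Vandermonde determinant. ∎

**Lemma 9.** *For every $\nu>0$ and all $l,n$, the entire function $\alpha\mapsto\int K_{\alpha,\alpha+\nu}\Phi_{ln}\,dr$ is not identically zero.*

*Proof.* With $\alpha'=\alpha+\nu$, differentiation verifies
$$
K_{\alpha,\alpha'}=\frac{\alpha\alpha'r}\nu\big[J_0(\alpha r)J_1(\alpha'r)-J_1(\alpha r)J_0(\alpha'r)\big].
$$
Set $\alpha=iy-\nu/2$ and $z=(y-i\nu/2)r$. In terms of modified Bessel functions,
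$$
K_{\alpha,\alpha'}=\frac{2r}\nu\Big(y^2+\frac{\nu^2}4\Big)|I_0(z)|^2\operatorname{Im}\frac{I_1(z)}{I_0(z)}.
$$
The ratio $I_1/I_0$ is real on the positive axis. In a sector around that axis its derivative is $1/(2z^2)+O(|z|^{-3})$. Thus, as $y\to+\infty$,
$$
K_{\alpha,\alpha'}=-(1+o(1))\frac{e^{2yr}}{4\pi yr}\qquad\text{uniformly for }r\ge1.
$$
Choose $r_0\ge1$ beyond the last zero of $\Phi_{ln}$. The integral over $[0,r_0]$ is $O(y^2e^{2yr_0})$. The integral over $[r_0,\infty)$ has modulus at least $e^{2y(r_0+1)}/(Cy)$, so it dominates. ∎

**Lemma 10.** *$\mathcal G$ contains the real symplectic group of every $X_N$, acting as the identity on the other modes.*

*Proof.* Let $\mu$ be a monomial $z_l\bar z_n$ with $l>n$, or $z_lz_n$ with $l\ge n$. Let $\nu=\omega_l\mp\omega_n>0$ be its frequency. By Lemma 9, choose $\alpha\in\nu\mathbb Q$ with $\alpha>\nu$ and $\int K_{\alpha,\alpha+\nu}\Phi_{ln}\ne0$. For
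$$F=\cos\alpha t+\cos(\alpha+\nu)t,$$
the coefficient of $\mu$ in the Hamiltonian of $\bar B$ is nonzero.

Fix $N\ge l$, and choose $N'\ge N$ with $\bar BX_N\subset X_{N'}$. Let $\Theta_i$ run over the rotations of the first $N'$ coordinates by fifth roots of unity. Assign weights $c_i\ge0$ with sum $1$, proportional to $1+\cos(\phi_i+\phi)$. Here $e^{i\phi_i}$ is the factor by which $\Theta_i$ multiplies $\mu$, and $\phi$ is arbitrary. Orthogonality of characters gives
$$
\sum_i c_i\Theta_i\bar B\Theta_i^{-1}=B_0+B_1\qquad\text{on }X_N.
$$
The operator $B_0$ generates rotations in $\mathbb T$. The operator $B_1$ is the Hamiltonian vector field of $\operatorname{Re}(c\mu)$. The constant $c\ne0$ is independent of $N$, and its argument can be prescribed through $\phi$.

For $s>0$ and a large integer $J$, put
$$
Y=e^{-sB_0/J}\prod_{c_i>0}\Theta_i\,\mathcal U_{c_is/J,\varepsilon}\,\Theta_i^{-1}.
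$$
Apply Lemma 7(b) to the curves $y(s')=x+s'\bar Bx$. For $\varepsilon$ small, depending on $N$ and $J$, we obtain
$$
\|Y\|\le e^{2C_Fs/J},\qquad \|(Y-e^{sB_1/J})|_{X_N}\|=O_N(J^{-2}).
$$
Since $e^{sB_1/J}$ preserves $X_N$, telescoping gives $Y^J=e^{sB_1}+O_N(1/J)$ on $X_N$. Moreover $\|Y^J\|\le e^{2C_Fs}$, *independently of $N$*.

Given $E_1<E_2$, subdivide $[E_1,E_2]$ into one interval for each factor of $Y^J$. Lemmas 7(a) and 8, with (9), show that $Y^J\in\mathcal G(E_1,E_2)$ for small $\varepsilon$. Letting $J\to\infty$ and then $N\to\infty$ gives $e^{sB_1}\in\mathcal G$.

The Hamiltonians $\operatorname{Re}(c\mu)$ and $|z_n|^2$ span all real quadratic forms on $X_N$. Their flows generate its symplectic group, which is connected. ∎

*Proof of Proposition 5.* Take the pulse of Lemma 6 at level $E+1$, with scattering operator $\mathcal U_1$. Then $x=\mathcal U_1x_0$ has charge $1$. Its projections $x_N$ onto $X_N$ satisfy $x_N\to x$ and $Q(x_N)\to1$.

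The symplectic group acts transitively on pairs of real vectors with a given nonzero symplectic product. So some element of the group in Lemma 10 sends $x$ to
$$Q(x_N)^{1/2}x_0+(x-x_N),$$
which is close to $x_0$ for large $N$. Hence there is a pulse of type $(E,E+1)$ with $\|\mathcal U_2x-x_0\|<\delta$.

Concatenate the two pulses using Lemma 4(c). An orbit with $E_+\le E$ has energy at most $E+1$ between them. It therefore has $E_->E+1$. ∎

## 5. Proof of Theorem A

### 5.1. Stages and test orbits

Let $\mathcal T=\{t\ge100,\ 0\le r\le\log^2t\}$. On this tube, $r\le t/4$. Put $\zeta=\zeta_0(r/\log^2t)$, where $\zeta_0$ is smooth, equals $1$ on $[0,\frac12]$, and vanishes on $[1,\infty)$. For a profile and a function $\chi(t,r)$, define the *cost*
$$
\mathcal C=\iint\big(e^{2\sigma}|\chi|^2+e^{-2\sigma}|P\chi|^2\big)\,dr\,dt .
$$

A *stage* consists of an even profile $(f,b)$, an even smooth function $S$, and a function $\chi$, with the following properties.

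* **(S1)** $S=1$ on $[-1,1]$. For $s\ge1$, $0\le S'\le3/(4s)$ and $e^{2S}\ge s$. Everywhere, $|f-S|\le2$ and $b\le\log(e+|s|)$.
* **(S2)** $\gamma>r-1$ wherever $r\le|t|/2$.
* **(S3)** $\chi$ is supported in $\mathcal T$, $(\chi,\chi_t)\in C(\mathbb R;X)$, and $\mathcal C<\infty$.
* **(S4)** For large $s$, $f=S$, $S'=3/(4s)$ and $b=1$. For large $t$, $\chi=\zeta w_0$.

By (S1), $t/C\le e^{2\psi}\le Ct^{3/2}$ on $\mathcal T$. Derivatives of $\zeta$ are supported where $r\ge\frac12\log^2t$, so
$$
\int e^{-2\sigma}\big|[P,\zeta]w\big|^2dr\le Ct^{-2}\|(w,w_t)\|_X^2. \tag{10}
$$

Call a point of $\mathcal T$ *quiet* if $f=S$ and $b=1$ on $[u,v]$. At a quiet point,
$$
\psi=S(t)+O(1),\quad|\nabla\psi|\le C/t,\quad0\le\gamma-r\le Cr^2/t^2,\quad|\gamma_t|\le Cr/t^2. \tag{11}
$$
In particular $|V-V_0|\le Ce^{2r}/t^2$ there. On a quiet slice of $\mathcal T$, the cost of $\zeta w_0$ per unit time is therefore at most
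$$
C\big(e^{-2S(t)}+t^{-2}\big). \tag{12}
$$
All these constants are absolute. An initial stage exists: take $f=S$ and $b=1$, and multiply $\zeta w_0$ by a cutoff that switches on during $[100,101]$.

Call a triple of positive integers $(n,L,L')$ *admissible* if $n\ge100$ and
$$
r^2(L^2e^{-4\psi}+Le^{-2\psi})\le\tfrac12\qquad\text{on }\mathcal T\cap\{t\ge n\}
$$
for every profile satisfying (S1). Given $L$, this holds for all large $n$.

A *test orbit* for the triple is a solution of (4), with $m=1$ and $|k|,|\kappa|\le L$, that starts at $t=n$ with $H\le L'$ and stays in $\mathcal T$. Along it,
$$
\mathcal M^2\ge\frac{e^{2\gamma}}{2r^2},\qquad \Big|\frac{d\log H}{dt}\Big|\le|\gamma_t|+C_L\frac{r^2}t|\psi_t|. \tag{13}
$$
List the admissible triples in a sequence in which each occurs infinitely often.

### 5.2. The induction step

Suppose we have a stage with $b=0$ on $(-T_{j-1},T_{j-1})$, where $T_0=0$. Put $\eta=2^{-j}$. We construct a new stage, a number $T_j>T_{j-1}+1$, and an interval $I_j\subset(T_{j-1},T_j/2]$ such that:

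1. The profile and $S$ are unchanged on $(-T_{j-1},T_{j-1})$, and $\chi$ is unchanged for $t\le T_{j-1}$.
2. $b=0$ on $(-T_j,T_j)$.
3. The cost increases by at most $C\eta$, with $C$ absolute.
4. Every test orbit for the $j$-th triple that is defined throughout $I_j$ spends affine time greater than $1$ there.

**Inserting a pulse.** Let $\tau$ be large. Keep $S$ on $[0,\tau]$, and continue it subject to (S1) so that
$$
S=c\ \text{ on }[2\tau,D],\qquad D=\eta e^{2c},\qquad S'=\frac3{4s}\ \text{ for }s\ge2D.
$$
This is possible because $e^{2c}$ is comparable to $\tau^{3/2}$ and $2D\le e^{2c}$. In particular $D/\tau\to\infty$. Below, $o(1)$ refers to $\tau\to\infty$. We have
$$
\int_{\tau/2}^\infty e^{-2S}\le6\eta+o(1). \tag{14}
$$

For $s\ge\tau$ take the profile $(S+f_*(\cdot-4\tau),\,b_*(\cdot-4\tau))$, and extend it evenly. Here $(f_*,b_*)$ is a pulse, trivial outside some interval $[-\ell,\ell]$, which we choose as follows.

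By (11) and (13), test orbits satisfy $H\le E_0$ until they reach $v=4\tau-\ell$. The constant $E_0$ depends on the old stage and the triple, but not on $\tau$ or the pulse. Take the pulse from Proposition 5 with
$$
E=\max(E_0+1,\ 5+8/\eta),\qquad\delta=\eta^2 .
$$
The pulse is thus fixed before $\tau$.

For large $\tau$, (S1) holds, and
$$
\sup\sqrt r\,|\nabla\psi_{f_*}|\le\eta\log\tau. \tag{15}
$$
Condition (S2) also holds. Indeed, if $r\le t/2$ and $v\ge\tau$, then $u\ge\tau/3$, so $b\ge1$ on $[u,v]$.

In $\mathcal T$, for $3\tau\le t\le D/2$, the functions $\gamma$ and $\psi-c$ are exactly those of the translated pulse. Set $I_j=[5\tau,D/2]$ and $T_j=D$. In the tube over $I_j$, we have $\gamma=r$ and $\psi=c$.

**The test orbits.** After translation by $4\tau$, the Hamiltonians (4) converge smoothly on compact sets to that of the pulse. The convergence is uniform for $|k|,|\kappa|\le L$. The pulse orbits with $E_-\le E$ stay in a fixed compact set and pass through the pulse in a bounded time. By continuous dependence, every test orbit emerges into $u>4\tau+\ell$ with $E-1\le H\le O(1)$.

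From then until $t=D/2$, $H$ is constant and $\mathcal M^2=e^{2r}(r^{-2}+c_1)$, where $c_1=o(1)$. Both $r$ and $p$ are $O(1)$. Hamilton's equations give
$$
\frac{d(rp)}{dt}=H-\frac{e^{2r}}H\Big(\frac1r+c_1(1+r)\Big)\ge H-4-\frac{2e^{2r}}H .
$$
Here we used $|c_1|(1+r)\le1$, and $e^{2r}/r\le4H$ for $r\le1$. The affine time spent in $I_j$ is therefore
$$
\int_{I_j}\frac{e^{2r-2c}}H\,dt\ge\frac{(E-5)\eta}4-o(1)>1. \tag{16}
$$

**The wave.** Keep $\chi$ for $t\le3\tau$. On $[3\tau,5\tau]$ put $\chi=\zeta w$. Here $w$ solves $Pw=0$ for the translated pulse and has the data of $w_0$ at $t=3\tau$. Its energy is $O(1)$ by Lemma 4. Since $e^{2\gamma}\le\frac43r^2V$, (10) bounds the cost on this interval by
$$O(\tau e^{-2c}\log^4\tau)+o(1)=o(1).$$
By Proposition 5, for large $\tau$ the data of $w-w_0$ at $5\tau$ have norm less than $\delta$.

We remove this remainder by damping. Put $d(r)=e^{2r-2c}\mathbf 1_{\{r\le\log^2D\}}$, so that $d\le V_0$ for large $\tau$. Solve
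$$
y_{tt}+Ay+d\,y_t=0,\qquad t\ge5\tau,
$$
with the remainder as initial data. The energy of $y$ is at most $\delta^2$, and $\iint d|y_t|^2\le\delta^2$.

Let $Y$ be the time primitive of $y$ with $Y=-A^{-1}(y_t+d\,y)$ at $t=5\tau$. It solves the same equation. Because $d\le V_0$, its initial energy is at most $C\delta^2$. Hence also $\iint d|y|^2\le C\delta^2$.

For $t\ge5\tau$ put
$$
\chi=\zeta\big(w_0+\vartheta(t/D)y\big),
$$
where $\vartheta$ is a fixed smooth cutoff, equal to $1$ on $(-\infty,\frac14]$ and to $0$ on $[\frac12,\infty)$. The Cauchy data match at $3\tau$ and $5\tau$.

In the tube over $I_j$ we have $e^{2\sigma}=d$ and $1/D\le d/\eta$. Thus
$$|P(\vartheta(t/D) y)|\le C\eta^{-1}d\,(|y|+|y_t|).$$
With (10), this bounds the cost of $\zeta\vartheta(t/D) y$ by $C\delta^2/\eta^2+o(1)$. By (12) and (14), the total cost increases by at most $C\eta+o(1)$. Now fix $\tau$ large.

**Removing the dust.** Choose a smooth even function $\phi$ with values in $[0,\pi/2]$, equal to $0$ on $[-T_j,T_j]$ and to $\pi/2$ for $|s|\ge T_j+1$. Apply Lemma 2 with $\beta=b\cos\phi$ and $\tilde b=b\sin\phi$, leaving $S$ and $\chi$ unchanged. Take $N$ so large that $|h_N|\le\eta$ and the error in Lemma 2(a) is at most $\eta$.

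Properties 1 and 2 hold. So does $|f-S|\le2$, because the pulses have disjoint supports and $\sum2^{-j}=1$.

Only a compact part of $\{r\le|t|/2\}$ is affected, so (S2) persists for large $N$. On that part, $|V_N-V|\le C/r$ and $V_N\to V$ pointwise, by Lemma 2(c). Since $\chi/r$ is locally square integrable, the costs converge by dominated convergence. This gives property 3.

Suppose property 4 failed along a sequence $N\to\infty$. By (13) and Lemma 2, the offending test orbits have uniformly bounded $H$ on $[n,D/2]$. They therefore stay away from the axis, and $(r,p)$ is uniformly Lipschitz. The functions $du/dt$ and $dv/dt$ are uniformly Lipschitz and bounded below by a positive constant.

Pass to a subsequence on which the orbits and $k,\kappa$ converge. Integration by parts shows that the oscillating terms in Lemma 2(b) tend weakly to zero along the orbits. So the limit is a test orbit for the profile before dust removal. It spends affine time at most $1$ in $I_j$, contradicting (16). This completes the induction.

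### 5.3. The limit

The stages are eventually constant on compact sets. Their limit has $b=0$ and a smooth even $f$. The metric (2) is therefore smooth, Ricci-flat and globally hyperbolic. Property 4 holds for every $j$, since it involves the profile only on $(-T_j,T_j)$.

**Completeness.** We verify the three bounds in (5).

The bounds on $\psi$ follow from (S1). For the lower bound, note that $|t+r\cos\phi|\ge(|t|+r)/2$ on a third of $[0,\pi]$.

For $\gamma$, assume $t\ge0$. If $r\le t/2$, use (S2). Otherwise $[u,v]\supset[v/3,v]$, and (S2) with monotonicity gives $\gamma\ge v/3-1\ge r/3-1$.

For $\sqrt r\,|\nabla\psi|$, the contribution of $S$ is bounded by Lemma 1(a). The $j$-th pulse and its reflection contribute only where $\rho\ge\tau_j$, where $\tau_j$ is the value of $\tau$ at step $j$. By (15), all pulses together contribute $O(\log\rho)$. The functions $\beta$ are bounded by $\log(e+|s|)$, and each point lies in at most two of their supports. By Lemma 2(a), the high-frequency terms also contribute $O(\log\rho)$.

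Now suppose that a geodesic is incomplete. By Proposition 3, after reflections and an affine rescaling it has $m=1$, $t\to\infty$ and $r=O(\log t)$. Its tail is then a test orbit for some admissible triple. That triple occurs infinitely often, so the geodesic spends affine time greater than $1$ in infinitely many disjoint intervals $I_j$. This is a contradiction.

**Failure of self-adjointness.** By Fatou's lemma, the limit $\chi$ has finite cost. For $Z\in C_c^\infty(\mathbb R)$ set
$$
\Psi=r^{-1/2}\chi(t,r)\,e^{i\theta}Z(z).
$$
The volume form is $e^{2\sigma}r\,dt\,dr\,d\theta\,dz$. Off the axis,
$$
\Box\Psi=r^{-1/2}e^{i\theta}\big(e^{-2\sigma}(P\chi)Z-e^{-2\psi}\chi Z''\big).
$$
Since $\chi_t$, $\chi_r$ and $\chi/r$ are locally square integrable, $\Psi\in H^1_{\rm loc}(\mathbb R^4)$. The axis has codimension two, hence zero $H^1$-capacity. So the formula holds distributionally on $\mathbb R^4$.

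Finite cost and the lower bound on $\psi$ give $\Psi,\Box\Psi\in L^2$. Thus $\Psi\in D(\Box^*)$.

The charge satisfies
$$\frac d{dt}Q(\chi,\chi_t)=\operatorname{Im}\int\bar\chi P\chi\,dr,$$
and the right side is integrable in $t$. The charge vanishes for $t<100$. It tends to $1$ along the times $2\tau_j$, near which $\chi=\zeta w_0$. The term containing $Z''$ contributes a real number to $\langle\Psi,\Box^*\Psi\rangle$. Therefore
$$
\operatorname{Im}\langle\Psi,\Box^*\Psi\rangle=2\pi\|Z\|_{L^2}^2 .
$$
The boundary form of $\Box^*$ is thus positive definite on an infinite-dimensional space. By von Neumann's decomposition of $D(\Box^*)$, one deficiency index is infinite. Since $\Box$ is real, both are. ∎

## 6. Proof of Theorem B

It suffices to treat dimension four. Products with flat Riemannian tori give the other dimensions, by Fourier decomposition.

The polynomial $x^3-10x^2+15x-1$ has one root in each of $(8,9)$, $(1,2)$ and $(0,1)$. Any positive power of its companion matrix lies in $SL(3,\mathbb Z)$ and is conjugate to $\mathsf D=\operatorname{diag}(e^{a_1},e^{a_2},e^{a_3})$, where
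$$
a_1>3a_2>0>a_3,\qquad a_1+a_2+a_3=0.
$$
The power will be fixed below.

The matrix $\mathsf D$ preserves a lattice $\mathcal L\subset\mathbb R^3$. Let $M$ be the quotient of $\mathbb R\times(\mathbb R^3/\mathcal L)$ by $(t,y)\mapsto(t+1,\mathsf Dy)$. If $k$ is the momentum dual to $y$, the functions $\xi_i=e^{a_it}k_i$ descend to $T^*M$. With $h=\frac12\sin^2\pi t$, define the dual metrics
$$
g_1^*=p_t^2-\xi_1^2+(\xi_2+h\xi_1)^2+\big(\xi_3+\sqrt{1-h^2}\,\xi_1\big)^2,
$$
$$
g_2^*=p_t^2+\xi_1^2-\xi_2^2+\xi_3^2 .
$$

Both are analytic and Lorentzian, with volume form $dt\,dy$. Write either one as $p_t^2+V_k(t)$. On the cover, $k$ is conserved and geodesics satisfy $\dot t^2+V_k(t)=\kappa$. A geodesic extends as long as $t$ stays bounded. On the Fourier mode $e^{ik\cdot y}$, with $k$ in the dual lattice $\mathcal L^*$, the operator $\Box$ acts as $-\partial_t^2+V_k$.

**The metric $g_2$.** For $k=(0,1,0)$ we have $\dot t^2=\kappa+e^{2a_2t}$. This gives incomplete geodesics of all three causal types.

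The characteristic polynomial of $\mathsf D$ is irreducible over $\mathbb Q$, since it has no root $\pm1$. So the invariant sublattices $\mathcal L^*\cap\{k_i=0\}$ are zero. Every nonzero $k\in\mathcal L^*$ therefore has $k_1k_3\ne0$, and $V_k\to+\infty$ as $|t|\to\infty$. Thus $V_k$ is bounded below for every $k\in\mathcal L^*$.

Let $\Psi\in L^2(M)$ solve $\Box\Psi=\pm i\Psi$. Its Fourier coefficients solve the corresponding ordinary differential equations. For $k\ne0$ they lie in $L^2(\mathbb R)$, by unfolding the infinite orbit of $k$. For $k=0$ the coefficient is periodic. All of them vanish, because Schrödinger operators with smooth potentials bounded below are essentially self-adjoint. Hence $\Box_{g_2}$ is essentially self-adjoint.

**Completeness of $g_1$.** Here
$$
V_k=k_1k_2e^{(a_1+a_2)t}\sin^2\pi t+k_2^2e^{2a_2t}+k_3^2e^{2a_3t}+2k_1k_3\sqrt{1-h^2}\,e^{-a_2t}.
$$
For every real $k$, this is bounded below on $t\le0$. If $k_2=0$, it is bounded on $t\ge0$. If $k_2\ne0$, it tends to $+\infty$ along the positive integers, so $t$ is bounded above on each geodesic. In no case can $t$ become infinite in finite affine time.

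**Non-self-adjointness for $g_1$.** Choose $k\in\mathcal L^*$ with $k_1k_2<0$. Put $a=(a_1+a_2)/2$ and $\mu=|k_1k_2|^{1/2}e^{at}$. Up to a term bounded on $t\ge0$, $V_k$ equals
$$
\tilde V=-\mu^2\sin^2\pi t+k_2^2e^{2a_2t}.
$$
The last term is $o(\mu)$, because $a_1>3a_2$.

Let $w''=\tilde Vw$, let $d=\operatorname{dist}(t,\mathbb Z)$, and put
$$
\mathcal J=(\mu d+\sqrt\mu)|w|^2+\frac{|w'|^2}{\mu d+\sqrt\mu}.
$$
We claim that $\mathcal J(t)\le K\mathcal J(n)$ on $[n,n+1]$ for all large $n$, with $K$ an *absolute* constant. How large $n$ must be may depend on $a$ and $k$.

Near an integer, the region $\mu d^2\le1$ is an interval of length $O(\mu^{-1/2})$, on which $|\tilde V|\le C\mu$. So $\mathcal J$ changes there by a bounded factor.

On the remaining interval put $\Omega=(-\tilde V)^{1/2}$. Then $\Omega$ is comparable to $\mu d$, and
$$|\Omega^{(i)}|\le C(a+1/d)^i\,\Omega\qquad(i=1,2).$$
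The Liouville substitution $w=\Omega^{-1/2}\tilde w$, $dx=\Omega\,dt$, gives
$$
\tilde w_{xx}+\big(1+\Omega^{-3/2}(\Omega^{-1/2})''\big)\tilde w=0 .
$$
The quantity $|\tilde w|^2+|\tilde w_x|^2$ is comparable to $\mathcal J$. Its logarithm changes by at most
$$
\int\Omega^{-1/2}\big|(\Omega^{-1/2})''\big|\,dt\le C\int_{[n,n+1]\cap\{\mu d^2\ge1\}}\frac{(a+1/d)^2}{\mu d}\,dt .
$$
The part with $d\ge1/a$ tends to zero as $n\to\infty$. Where $d\le1/a$, $\mu$ is within a factor $e$ of its value at the nearest integer, so that part is bounded by an absolute constant. This proves the claim.

Choose the power of the companion matrix so large that $e^{a/2}>K$. Then
$$|w|^2\le\mathcal J/\sqrt\mu=O(K^te^{-at/2})$$
is integrable at $+\infty$ for every solution $w$. By Weyl's alternative, $-w''+V_kw=iw$ has a nonzero solution $w\in L^2(\mathbb R)$. The series
$$
\Psi(t,y)=\sum_{n\in\mathbb Z}w(t+n)\,e^{ik\cdot\mathsf D^ny}
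$$
is orthogonal on a fundamental domain. It defines a nonzero element of $L^2(M)$ with $\Box_{g_1}\Psi=i\Psi$. So $\Box_{g_1}$ is not essentially self-adjoint. ∎
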